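\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\K}{\mathrm K}
\newcommand{\hK}{\widehat{\mathrm K}}
\newcommand{\hs}{\widehat\sigma}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\an}{\mathrm{an}}
\newcommand{\triv}{\mathrm{triv}}
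\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{Comparing $\widehat{\mathrm K}$-stability and $\mathrm K^\beta$-stability by concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof that a smooth polarised variety with finite automorphism group is uniformly $\hK$-polystable if and only if it is uniformly $\K^\beta$-stable for some, or for all large, rational $\beta>1$. Papazachariou's proof of this equivalence uses iterated Cauchy--Schwarz estimates in one direction and Trusiani's special Fujita approximation theorem in the other. We replace both by the concavity of the Monge--Amp\`ere energy. The same argument shows that, on any smooth polarised variety, the $\K^\beta$-stability threshold converges to the $\hK$-stability threshold at the rate $1/\beta$, which is optimal.
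\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a smooth complex polarised variety. The Yau--Tian--Donaldson problem asks for an algebraic criterion for $c_1(L)$ to contain a K\"ahler metric of constant scalar curvature (cscK). Two such criteria appeared at the same time. Boucksom--Jonsson \cite{BJ26} keep the non-Archimedean Mabuchi functional $\K^\NA$ and test it on all metrics of finite energy, which leads to $\hK$-stability. Darvas--Zhang \cite{DZ25} keep ample test configurations and replace $\K^\NA$ by a smaller functional $\K^\beta$, which leads to $\K^\beta$-stability; see also \cite{DZ26}. Trusiani \cite{Tru26} later used special Fujita approximations to show that uniform $\hK$-stability follows from uniform K-stability.

When $\Aut^0(X,L)$ is trivial, the two criteria agree because both detect cscK metrics. Papazachariou \cite[Theorem 1.1]{Pap26} gave an algebraic proof of this fact. The purpose of this note is to give a simpler one.

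\begin{theorem}[See Corollary \ref{cor:main}]\label{thm:intro-main}
If $\Aut^0(X,L)$ is trivial, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(X,L)$ is uniformly $\hK$-polystable;
\item $(X,L)$ is uniformly $\K^\beta$-stable for all large enough rational $\beta$;
\item $(X,L)$ is uniformly $\K^\beta$-stable for at least one rational $\beta>1$.
\end{enumerate}
\end{theorem}

We obtain it from a comparison of thresholds, which needs no assumption on automorphisms or stability. Let $\hs$ be the infimum of $\K^\NA/J^\NA$ over nonconstant metrics of finite energy, and let $\sigma_\beta$ be the infimum of $\K^\beta/J^\NA$ over nontrivial normal ample test configurations.

\begin{theorem}[See Theorem \ref{thm:threshold}]\label{thm:intro-threshold}
There is a constant $C=C(X,L)$ such that, for all rational $\beta>1$,
\[
 \hs-\frac C\beta\leq\sigma_\beta\leq\hs.
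\]
\end{theorem}

The corresponding error in \cite{Pap26} is $O(\beta^{-1/2})$. Example \ref{ex:curve} shows that the order $1/\beta$ cannot be improved.

We now describe the proof and compare it with the earlier one. The main tool is the tangent inequality for the concave functional $E=E^\NA$,
\begin{equation}\label{eq:tangent}
 E(\psi)-E(\varphi)\leq\int(\psi-\varphi)\MA(\varphi).
\end{equation}

In \cite{Pap26}, the implication (iii)$\Rightarrow$(i) passes through uniform K-stability and then invokes \cite[Corollary B]{Tru26}. That theorem is needed because one does not control the entropy along an arbitrary approximation by test configurations. The $\beta$-entropy, however, is controlled along every decreasing approximation, by a single application of \eqref{eq:tangent} (Proposition \ref{prop:limsup}). So the detour can be omitted. This step is an algebraic version of an argument of Darvas--Zhang, who use the inequality $\K^\beta\leq\K$ and the continuity of $\K^\beta$ on geodesic rays to prove \cite[Theorem 1.1]{DZ25}.

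For (i)$\Rightarrow$(ii) we keep the outline of \cite{Pap26}. Given a test configuration with metric $\varphi$, one applies $\hK$-stability to the log-discrepancy metric $\varphi_\beta$ of \cite{DZ25}, which is close to $\varphi$ unless $\K^\beta(\varphi)$ is already large. The difficulty is to bound the change in the energy part of the Mabuchi functional between $\varphi$ and $\varphi_\beta$. In \cite{Pap26} this rests on the iterated Cauchy--Schwarz estimate \cite[Corollary 3.34]{BJ22} and a Fujita approximation argument, or alternatively on the H\"older estimate \cite[Lemma 2.8]{BJ23}. Here we insert the multiple $t\varphi_\beta$, with $t$ slightly less than $1$, and apply \eqref{eq:tangent} twice (Lemma \ref{lem:rescale}).

The results we quote are all stated in Section \ref{sec:prelim}. They are the basic calculus of energies, the standard properties of the envelope of a model function, and the equivalence of the two norms that appear in the definitions. No estimate from \cite{DZ25,DZ26,Pap26,Tru26} enters the proofs of Theorems \ref{thm:intro-main} and \ref{thm:intro-threshold}. We do not discuss the reduced stability condition of \cite[Theorem 1.3]{Pap26}.

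\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and the background. The comparison of the two functionals is carried out in Section \ref{sec:comparison}. In Section \ref{sec:consequences} we deduce the two theorems and discuss the rate of convergence.

\section{Non-Archimedean preliminaries and stability notions}\label{sec:prelim}

We fix a smooth complex projective variety $X$ of dimension $n\geq1$ and an ample $\mathbb Q$-line bundle $L$, and put $\omega=c_1(L)$ and $V=(L^n)$. All metrics are non-Archimedean, so we keep the superscript $\NA$ only on $\K^\NA$.

\subsection{Valuations and metrics}

Let $X^\an$ be the Berkovich analytification of $X$ for the trivial absolute value. The log discrepancy $A_X:X^\an\to[0,+\infty]$ is the greatest lower semicontinuous extension of the usual log discrepancy of divisorial valuations \cite[Appendix A]{BJ23}. It vanishes at the trivial valuation $v_\triv$.

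We regard metrics on $L$ as functions on $X^\an$, as in \cite{BJ22}. Normal ample test configurations correspond bijectively to the rational Fubini--Study metrics, which form a set $\cH\subset C^0(X^\an)$. A \emph{psh metric} is a limit $\varphi\not\equiv-\infty$ of a decreasing net in $\cH$. It satisfies $\sup\varphi=\varphi(v_\triv)$, and we call it \emph{normalised} if this number is $0$. The psh metrics of finite energy form a convex set $\cE^1$, which contains all continuous psh metrics, in particular $0$.

\subsection{Energies and norms}

The facts in this paragraph are from \cite[\S\S3 and 7]{BJ22}. Write $\omega_\varphi=\omega+dd^c\varphi$. Metrics $\varphi_1,\dots,\varphi_n\in\cE^1$ define a positive Radon measure $\omega_{\varphi_1}\wedge\dots\wedge\omega_{\varphi_n}$ of mass $V$, which is symmetric and multilinear in its factors. One factor may be replaced by a class $\theta\in N^1(X)_{\mathbb R}$ with its trivial metric; the resulting measure is linear in $\theta$, and positive if $\theta$ is ample. Elements of $\cE^1$ are integrable for all these measures. We put $\MA(\varphi)=V^{-1}\omega_\varphi^n$. The \emph{Monge--Amp\`ere energy} $E$ and the \emph{twisted energy} $E^\theta$ are real-valued on $\cE^1$, vanish at $0$, are continuous along decreasing nets, and satisfy
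\begin{align}
 E(\psi)-E(\varphi)&=\frac1{n+1}\sum_{j=0}^na_j,
 \qquad a_j:=\frac1V\int(\psi-\varphi)\,\omega_\psi^j\wedge\omega_\varphi^{n-j},\label{eq:E}\\
 E^\theta(\psi)-E^\theta(\varphi)&=\frac1V\sum_{j=0}^{n-1}\int(\psi-\varphi)\,\theta\wedge\omega_\psi^j\wedge\omega_\varphi^{n-1-j}.\label{eq:Etheta}
\end{align}
Thus $E$ is increasing, and so is $E^\theta$ for $\theta$ ample. The Hodge index theorem gives
\begin{equation}\label{eq:chain}
 a_0\geq a_1\geq\dots\geq a_n.
\end{equation}
In particular $E(\psi)-E(\varphi)\leq a_0$, which is \eqref{eq:tangent}, for all $\varphi,\psi\in\cE^1$.

With $\tr(\theta)=nV^{-1}(\theta\cdot\omega^{n-1})$, we have the translation-invariant functionals
\[
 J(\varphi)=\sup\varphi-E(\varphi),\qquad
 I(\varphi)=\sup\varphi-\int\varphi\MA(\varphi),\qquad
 \nabla_\theta E=E^\theta-\tr(\theta)E.
\]
Applying \eqref{eq:E} and \eqref{eq:chain} to $\psi=0$ and a normalised $\varphi$, for which all $a_j\geq0$, gives
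\begin{equation}\label{eq:IJ}
 0\leq J\leq I\leq(n+1)J.
\end{equation}

The Darvas metric $d_1$ on $\cE^1$ satisfies $d_1(\varphi,\psi)=E(\psi)-E(\varphi)$ when $\varphi\leq\psi$ \cite[Theorem 5.5]{BJ25}. Hence $J(\varphi)=d_1(\varphi,\sup\varphi)$, and $J$ vanishes only on constants. For $\|\varphi\|_1:=\inf_{c\in\mathbb R}d_1(\varphi,c)$ one has $I(\varphi)\leq C_n\|\varphi\|_1$, with $C_n$ depending only on $n$ \cite[Lemma 5.12]{BJ25}. Therefore
\begin{equation}\label{eq:norms}
 \|\varphi\|_1\leq J(\varphi)\leq C_n\|\varphi\|_1.
\end{equation}
We use \eqref{eq:norms} only to pass between the two norms; Theorem \ref{thm:intro-threshold} does not depend on it.

\subsection{Models and envelopes}

By an \emph{snc model} we mean a $\mathbb G_m$-equivariant projective birational morphism $\cY\to X\times\mathbb P^1$, an isomorphism over $\mathbb P^1\setminus\{0\}$, such that $\cY$ is smooth and $\cY_0=\sum_ib_iG_i$ has simple normal crossing support. We write $L_\cY$ for the pullback of $L$, and $v_i=b_i^{-1}\ord_{G_i}|_{\mathbb C(X)}$.

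A $\mathbb Q$-divisor $F$ supported on $\cY_0$ defines a continuous \emph{model function} $f_F(v)=\widetilde v(F)$ on $X^\an$, where $\widetilde v$ is the Gauss extension of $v$. Every $\varphi\in\cH$ is of the form $f_F$, with $L_\cY+F$ the pullback of its test configuration to an snc model. For general $F$ we set
\[
 \langle(L_\cY+F)^{n+1}\rangle:=\vol(L_\cY+F+c\cY_0)-(n+1)cV,\qquad c\gg0.
\]

\begin{proposition}\label{prop:envelope}
There is a largest psh metric $P(f_F)\leq f_F$. It is continuous, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(n+1)V\,E(P(f_F))=\langle(L_\cY+F)^{n+1}\rangle$;
\item $\MA(P(f_F))$ is supported on those $v_i$ at which $P(f_F)=f_F$.
\end{enumerate}
\end{proposition}

See \cite[\S2.1, Theorem 1.1(i) and Proposition 3.3]{Li23}. The equality $P(f_F)=f_F$ on the support is the orthogonality property; see \cite[Appendix A]{BFJ15} and \cite[\S8]{BJ22}.

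\subsection{\texorpdfstring{$\hK$-stability and $\K^\beta$-stability}{K-hat-stability and K-beta-stability}}

For $\varphi\in\cE^1$, set
\[
 \Ent(\varphi)=\int A_X\MA(\varphi)\in[0,+\infty],\qquad
 \K^\NA(\varphi)=\Ent(\varphi)+\nabla_{K_X}E(\varphi).
\]
From now on $\beta>1$ is rational. Let $\varphi\in\cH$ be represented by $\cM=L_\cY+F$ on an snc model, and let $D=K_{\cY/X\times\mathbb P^1}+\cY_{0,\mathrm{red}}-\cY_0$. As in \cite{Pap26}, we take the intersection formula of \cite[Theorem 9.5]{DZ25} as the definition of $\K^\beta$:
\[
 \Ent^\beta(\varphi)=\beta\,\frac{\langle(\cM+\beta^{-1}D)^{n+1}\rangle-(\cM^{n+1})}{(n+1)V},\qquad
 \K^\beta(\varphi)=\Ent^\beta(\varphi)+\nabla_{K_X}E(\varphi).
\]
These numbers do not depend on $\cY$, and the arguments below apply to any choice of it.

\begin{definition}[\cite{BJ26,DZ25}]\label{def:stability}
When $\Aut^0(X,L)$ is trivial, $(X,L)$ is \emph{uniformly $\hK$-polystable} if $\K^\NA\geq\gamma\|\cdot\|_1$ on $\cE^1$ for some $\gamma>0$. The pair $(X,L)$ is \emph{uniformly $\K^\beta$-stable} if $\K^\beta\geq\gamma J$ on $\cH$ for some $\gamma>0$.
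\end{definition}

\section{Comparison of the two Mabuchi functionals}\label{sec:comparison}

\subsection{The log-discrepancy metric}

For $\varphi\in\cH$ and $\cY$, $D$ as above, put
\[
 \varphi_\beta:=P(\varphi+\beta^{-1}f_D).
\]
This metric comes from \cite[\S9]{DZ25}, and a similar envelope appears in \cite[\S7]{Xia23}. The next lemma is essentially contained in \cite[\S9]{DZ25}; we include the proof.

\begin{lemma}\label{lem:phibeta}
For $\varphi\in\cH$ we have:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varphi\leq\varphi_\beta\leq\varphi+\beta^{-1}A_X$ and $\sup\varphi_\beta=\sup\varphi$;
\item $\Ent^\beta(\varphi)=\beta\bigl(E(\varphi_\beta)-E(\varphi)\bigr)$;
\item $\Ent(\varphi_\beta)=\beta\int(\varphi_\beta-\varphi)\MA(\varphi_\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For divisorial $v$ one has $A_X(v)=A_{(X\times\mathbb P^1,X\times\{0\})}(\widetilde v)$ \cite[\S4]{BHJ17}. By the definition of $D$, this reads
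\[
 A_X(v)=f_D(v)+A_{(\cY,\cY_{0,\mathrm{red}})}(\widetilde v).
\]
The last term is nonnegative because the pair is snc, and it vanishes at each $v_i$. So $f_D\leq A_X$ on divisorial valuations, and then on $X^\an$, since $f_D$ is continuous and $A_X$ is the greatest lower semicontinuous extension. Also $f_D(v_i)=A_X(v_i)\geq0$, so $D$ is effective and $f_D\geq0$. This gives the inequalities in (a), and evaluating them at $v_\triv$ gives the equality of suprema.

Part (b) is Proposition \ref{prop:envelope}(a), together with $(\cM^{n+1})=(n+1)VE(\varphi)$. By Proposition \ref{prop:envelope}(b), we have $\beta(\varphi_\beta-\varphi)=f_D=A_X$ on the support of $\MA(\varphi_\beta)$, which proves (c).
\end{proof}

\subsection{A rescaling estimate}

Given $\theta\in N^1(X)_{\mathbb R}$, choose $m>0$ with $m\omega-\theta$ ample, and put
\[
 \kappa:=(n+1)m-\tr(\theta)=m+\tr(m\omega-\theta)>0.
\]
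On normalised metrics, \eqref{eq:E} and \eqref{eq:Etheta} give $E^\omega=(n+1)E+I$, and hence
\begin{equation}\label{eq:split}
 \nabla_\theta E=mI+\kappa E-E^{m\omega-\theta}.
\end{equation}
On such metrics $I\geq0$, $E=-J$ and $E^{m\omega-\theta}\leq0$. By translation invariance,
\begin{equation}\label{eq:lower}
 \nabla_\theta E\geq-\kappa J\quad\text{on }\cE^1.
\end{equation}

Since $E^{m\omega-\theta}$ is increasing, \eqref{eq:split} reduces an upper bound for the growth of $\nabla_\theta E$ to one for $I$. We obtain the latter from \eqref{eq:tangent} and the inequality $\MA(t\psi)\geq t^n\MA(\psi)$, a familiar tool in pluripotential theory (see for instance \cite{GZ07}).

\begin{lemma}\label{lem:rescale}
Let $\varphi\leq\psi$ be metrics in $\cE^1$ with the same supremum, and set
\[
 \delta:=E(\psi)-E(\varphi),\qquad \Delta:=\delta-\int(\psi-\varphi)\MA(\psi).
\]
Then, for every $s>0$,
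\[
 \nabla_\theta E(\psi)-\nabla_\theta E(\varphi)\leq\kappa\delta+mn\Bigl(\frac\Delta s+(n+1)sJ(\varphi)\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume both metrics are normalised. In the notation of \eqref{eq:E}, we have $a_0\geq0$ and $\Delta=\delta-a_n\geq0$. By \eqref{eq:IJ}, $I(\psi)\leq(n+1)J(\psi)\leq(n+1)J(\varphi)$. In view of \eqref{eq:split} and the monotonicity of $E^{m\omega-\theta}$, it is therefore enough to prove
\begin{equation}\label{eq:I}
 I(\psi)-I(\varphi)\leq\frac{n\Delta}s+nsI(\psi).
\end{equation}
This is clear for $s\geq1$, so let $s<1$ and $t=1-s$. The pointwise multiple $t\psi$ lies in $\cE^1$, and $\MA(t\psi)=V^{-1}(t\omega_\psi+s\omega)^n\geq t^n\MA(\psi)$. Apply \eqref{eq:tangent} at $\varphi$ and at $t\psi$. Since $\psi\leq0$, we get
\begin{align*}
 E(t\psi)-E(\varphi)&\leq\int(t\psi-\varphi)\MA(\varphi)=ta_0+sI(\varphi),\\
 E(\psi)-E(t\psi)&\leq s\int\psi\MA(t\psi)\leq-st^nI(\psi).
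\end{align*}
The left-hand sides add up to $\delta$. Moreover $a_0+na_n\leq(n+1)\delta$ by \eqref{eq:chain}. Hence
\[
 s\bigl(t^nI(\psi)-I(\varphi)\bigr)\leq ta_0-\delta\leq a_0-\delta\leq n\Delta.
\]
As $t^n\geq1-ns$, this proves \eqref{eq:I}.
\end{proof}

\begin{remark}
We have $\Delta\leq\delta\leq J(\varphi)$. If $\delta>0$, taking $s=(\delta/J(\varphi))^{1/2}$ for both $\theta$ and $-\theta$ gives $|\nabla_\theta E(\psi)-\nabla_\theta E(\varphi)|\leq C_\theta\,\delta^{1/2}J(\varphi)^{1/2}$; if $\delta=0$, then $\varphi=\psi$. This is the square-root estimate \cite[Theorem 1.2]{Pap26}, now for metrics of finite energy. A different choice of $s$ is better for our purposes.
\end{remark}

\subsection{Lower and upper bounds for \texorpdfstring{$\K^\beta$}{K-beta}}

From now on $m$ and $\kappa$ are the constants attached to $\theta=K_X$, and $C_0:=m^2n^2(n+1)$.

\begin{proposition}\label{prop:lower}
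Let $\varphi\in\cH$ and $\delta=E(\varphi_\beta)-E(\varphi)$. Then
\begin{align}
 \K^\beta(\varphi)&\geq\beta\delta-\kappa J(\varphi),\label{eq:far}\\
 \K^\beta(\varphi)&\geq\K^\NA(\varphi_\beta)-\kappa\delta-\frac{C_0}\beta J(\varphi).\label{eq:near}
\end{align}
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{lem:phibeta}(b) and \eqref{eq:lower}. For the second, Lemma \ref{lem:phibeta}(a) allows us to apply Lemma \ref{lem:rescale} with $\psi=\varphi_\beta$ and $s=mn/\beta$. This gives
\[
 \nabla_{K_X}E(\varphi_\beta)-\nabla_{K_X}E(\varphi)\leq\kappa\delta+\beta\Delta+\frac{C_0}\beta J(\varphi).
\]
By Lemma \ref{lem:phibeta}(b) and (c), $\Ent(\varphi_\beta)-\Ent^\beta(\varphi)=-\beta\Delta$. Adding the two relations proves \eqref{eq:near}.
\end{proof}

\begin{proposition}\label{prop:limsup}
If a net $(\varphi_j)$ in $\cH$ decreases to $u\in\cE^1$, then
\[
 \limsup_j\K^\beta(\varphi_j)\leq\K^\NA(u).
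\]
\end{proposition}

\begin{proof}
Put $\psi_j=(\varphi_j)_\beta$. We use Lemma \ref{lem:phibeta}(b) and $E(\varphi_j)\geq E(u)$, then \eqref{eq:tangent} at $u$, and then Lemma \ref{lem:phibeta}(a):
\[
 \Ent^\beta(\varphi_j)\leq\beta\bigl(E(\psi_j)-E(u)\bigr)
 \leq\beta\int(\psi_j-u)\MA(u)
 \leq\Ent(u)+\beta\int(\varphi_j-u)\MA(u).
\]
By \eqref{eq:E}, the last integral is at most $(n+1)(E(\varphi_j)-E(u))$, which tends to $0$. Finally, $\nabla_{K_X}E(\varphi_j)\to\nabla_{K_X}E(u)$ by continuity along decreasing nets.
\end{proof}

\section{Consequences for stability}\label{sec:consequences}

\subsection{Thresholds and uniform stability}

Recall that
\[
 \hs=\inf_{u\in\cE^1,\ J(u)>0}\frac{\K^\NA(u)}{J(u)},\qquad
 \sigma_\beta=\inf_{\varphi\in\cH,\ J(\varphi)>0}\frac{\K^\beta(\varphi)}{J(\varphi)}.
\]
Both lie in $[-\kappa,+\infty)$, by \eqref{eq:lower} and because the two entropies are nonnegative and are finite on $\cH$. The functionals $\K^\NA$ and $\K^\beta$ vanish on constants. Thus $\K^\NA\geq\hs J$ on all of $\cE^1$, and $\K^\beta\geq\sigma_\beta J$ on all of $\cH$.

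\begin{theorem}\label{thm:threshold}
Let $(X,L)$ be a smooth polarised variety and $C:=(\hs+\kappa)^2+C_0$. For every rational $\beta>1$,
\[
 \hs-\frac C\beta\leq\sigma_\beta\leq\hs.
\]
\end{theorem}

\begin{proof}
Let $u\in\cE^1$. By definition, some net $(\varphi_j)$ in $\cH$ decreases to $u$. Then $J(\varphi_j)=\varphi_j(v_\triv)-E(\varphi_j)\to J(u)$, and Proposition \ref{prop:limsup} gives
\[
 \K^\NA(u)\geq\limsup_j\K^\beta(\varphi_j)\geq\sigma_\beta J(u).
\]
Hence $\sigma_\beta\leq\hs$.

For the other inequality, let $\varphi\in\cH$. We must show that $\K^\beta(\varphi)\geq(\hs-C/\beta)J(\varphi)$, so we may assume $\K^\beta(\varphi)\leq\hs J(\varphi)$. With $\delta=E(\varphi_\beta)-E(\varphi)$, inequality \eqref{eq:far} then gives $\delta\leq(\hs+\kappa)J(\varphi)/\beta$. Since $\varphi$ and $\varphi_\beta$ have the same supremum,
\[
 \K^\NA(\varphi_\beta)\geq\hs J(\varphi_\beta)=\hs\bigl(J(\varphi)-\delta\bigr).
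\]
Inserting this in \eqref{eq:near} and using $\hs+\kappa\geq0$, we conclude that
\[
 \K^\beta(\varphi)\geq\hs J(\varphi)-(\hs+\kappa)\delta-\frac{C_0}\beta J(\varphi)
 \geq\Bigl(\hs-\frac C\beta\Bigr)J(\varphi).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
If $\Aut^0(X,L)$ is trivial, conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:intro-main} are equivalent.
\end{corollary}

\begin{proof}
By \eqref{eq:norms}, condition (i) means $\hs>0$, while uniform $\K^\beta$-stability means $\sigma_\beta>0$. If $\hs>0$, Theorem \ref{thm:threshold} gives $\sigma_\beta>0$ for every rational $\beta>\max\{1,C/\hs\}$. So (i) implies (ii), which clearly implies (iii). If $\sigma_\beta>0$ for one $\beta$, then $\hs\geq\sigma_\beta>0$, so (iii) implies (i).
\end{proof}

\subsection{The rate of convergence}

We end with two complements. The first shows that the order of the error in Theorem \ref{thm:threshold} is optimal.

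\begin{example}\label{ex:curve}
Let $X$ be a curve of genus $g$ and $L=\mathcal O_X(p)$. For normalised $u\in\cE^1$, formulas \eqref{eq:E} and \eqref{eq:Etheta} give $I(u)=2J(u)$ and $\nabla_{K_X}E(u)=(2g-2)J(u)$. A nonzero section of $kL$ vanishes to order at most $k$ at any point, so $u\geq-A_X$. Hence $\Ent(u)\geq I(u)$, and $\hs\geq2g$.

Let $\cY$ be the blow-up of $X\times\mathbb P^1$ at $(p,0)$, with exceptional curve $G$. The class $\cM=L_\cY-G$ represents $\varphi=\max\{\log|s_p|,-1\}\in\cH$, where $s_p$ is the canonical section of $L$, and $J(\varphi)=1/2$. Here $D=G$ and $\cM+\beta^{-1}D$ is relatively ample, so
\[
 \K^\beta(\varphi)=\frac\beta2\bigl(1-(1-\beta^{-1})^2\bigr)+g-1=g-\frac1{2\beta}.
\]
Thus $\sigma_\beta\leq2g-1/\beta\leq\hs-1/\beta$.
\end{example}

\begin{remark}
The thresholds in \cite{Pap26} use $\|\cdot\|_1$ in place of $J$. Let $\hl$ and $\lambda_\beta$ be the analogues of $\hs$ and $\sigma_\beta$ for this norm; they are finite by \eqref{eq:norms}. Since $\|\cdot\|_1$ is $1$-Lipschitz for $d_1$, Proposition \ref{prop:limsup} again gives $\lambda_\beta\leq\hl$. If $\K^\beta(\varphi)\leq\hl\|\varphi\|_1$, Proposition \ref{prop:lower} gives $\delta\leq(|\hl|+\kappa)J(\varphi)/\beta$ and
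\[
 \K^\beta(\varphi)\geq\hl\|\varphi\|_1-(|\hl|+\kappa)\delta-\frac{C_0}\beta J(\varphi).
\]
By \eqref{eq:norms}, it follows that $0\leq\hl-\lambda_\beta=O(1/\beta)$. If one now adds Trusiani's regularisation of the entropy \cite{Tru26}, then $\hl$ can be computed on $\cH$. This recovers \cite[Theorem 1.4]{Pap26} with error $O(1/\beta)$ and without the assumption of K-semistability.
\end{remark}

\begin{thebibliography}{BHJ17}

\bibitem[BFJ15]{BFJ15}
S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Solution to a non-Archimedean Monge--Amp\`ere equation}, J. Amer. Math. Soc. \textbf{28} (2015), 617--667.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem[BJ22]{BJ22}
S.~Boucksom and M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. \textbf{31} (2022), 647--836.

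\bibitem[BJ23]{BJ23}
S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, II: divisorial stability and openness}, J. Reine Angew. Math. \textbf{805} (2023), 1--53.

\bibitem[BJ25]{BJ25}
S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, I: metric geometry of spaces of test configurations and valuations}, Ann. Inst. Fourier \textbf{75} (2025).

\bibitem[BJ26]{BJ26}
S.~Boucksom and M.~Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem[DZ25]{DZ25}
T.~Darvas and K.~Zhang, \emph{A YTD correspondence for constant scalar curvature metrics}, arXiv:2509.15173.

\bibitem[DZ26]{DZ26}
T.~Darvas and K.~Zhang, \emph{Understanding entropy using Aubin--Yau deformations}, arXiv:2610.21198.

\bibitem[GZ07]{GZ07}
V.~Guedj and A.~Zeriahi, \emph{The weighted Monge--Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250} (2007), 442--482.

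\bibitem[Li23]{Li23}
C.~Li, \emph{K-stability and Fujita approximation}, in: Birational Geometry, K\"ahler--Einstein Metrics and Degenerations, Springer Proc. Math. Stat. \textbf{409}, 2023. Numbering as in arXiv:2102.09457.

\bibitem[Pap26]{Pap26}
T.~S.~Papazachariou, \emph{An algebraic comparison of $\widehat{\mathrm K}$-stability and $\mathrm K^\beta$-stability}, arXiv:2609.15333.

\bibitem[Tru26]{Tru26}
A.~Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

\bibitem[Xia23]{Xia23}
M.~Xia, \emph{Pluripotential-theoretic stability thresholds}, Int. Math. Res. Not. IMRN (2023).

\end{thebibliography}

\end{document}
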